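\documentclass{amsart}

\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ksh}{\kappa_{\mathrm{shred}}}
\newcommand{\kone}{\kappa^{1}_{\mathrm{shred}}}

\title{A short construction of exactly saturated models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kaplan, Ramsey, and Shelah that an unshreddable theory $T$ with the independence property has an exactly $\mu$-saturated model whenever $\mu>|T|$ is singular, $\cf(\mu)\geq\ksh(T)$, $2^{\mu}=\mu^{+}$, and $\square_{\mu}$ holds. We also show that $\square_{\mu}$ can be dropped if $\ksh(T)=\aleph_{0}$.
\end{abstract}

\maketitle

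\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Saturation is obtained by closing off under realizations of types, and it is not always possible to halt this process at a prescribed cardinal. A model is \emph{exactly $\mu$-saturated} if it is $\mu$-saturated but not $\mu^{+}$-saturated. For regular $\mu>|T|$, such models exist whatever $T$ is \cite[Theorem 2.4, Fact 2.5]{KSS}. For singular $\mu$, their existence depends on the combinatorics of the definable sets. Dense linear orders have none, because a cut in a set of size $\mu$ is determined by fewer than $\mu$ of its points. The random graph has one: fix an anticlique $X$ of size $\mu$ in a $\mu^{+}$-saturated random graph, and keep the vertices with fewer than $\mu$ neighbors in $X$ (see the introduction of \cite{KRSpc}).

Kaplan, Shelah, and Simon constructed exactly $\mu$-saturated models of simple theories, for singular $\mu$ with $\cf(\mu)>|T|$, $2^{\mu}=\mu^{+}$, and $\square_{\mu}$ \cite[Theorem 3.3]{KSS}. Kaplan, Ramsey, and Shelah then isolated the obstacle to this construction, which they called \emph{shredding}. The main theorem of their paper \cite[Theorem 3.9]{KRS} extends the result to all unshreddable theories with the independence property, with the condition on the cofinality replaced by $\cf(\mu)\geq\ksh(T)$.

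Here we give a short proof of that theorem, starting from the definitions. The general plan is that of \cite{KSS} and \cite{KRS}. One fixes an indiscernible sequence made of $\cf(\mu)$ blocks, and builds a $\mu$-saturated model over each of whose finite tuples a tail of some block stays indiscernible. Such a model omits an alternating type. One must be able to realize a single type while preserving tails, and one must be able to repeat this $\mu^{+}$ times. We simplify both steps.

For the first step, \cite{KRS} enlarges the given type until none of its extensions shreds, and then builds a realization. This rests on a finitary normal form for shredding, an auxiliary notion of explicit shredding, and a series of results on changing the length and the base of a witness \cite[2.3--2.10 and 3.4]{KRS}. We reverse the order. We pass through the blocks once, demanding an indiscernible tail whenever this is consistent with the earlier demands. Only afterwards do we apply local character, a single time, to the type that results, and it shows that almost every demand was met. The required form of local character comes directly from the definition, so neither the normal form nor the preliminary enlargement is needed.

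For the second step, \cite{KSS} and \cite{KRS} carry a filtration of the model through the induction and rebuild it at limit stages. We instead fix $\cf(\mu)$ tree orders on $\mu^{+}$ in advance, and ask each new element to preserve tails only together with its predecessors in these trees. A finite subset of a branch has a top element, so limit stages require no attention.

In Section 2 we prove local character, and in Section 3 we prove the theorem. Section 4, which is not needed for that proof, uses the same one-pass argument to remove $\square_{\mu}$ when $\ksh(T)=\aleph_{0}$. As far as we know, this strengthening is new.

\section{Shredding}

\subsection{Basic definitions}

We work in a monster model $\mathbb{M}$ of a complete theory $T$ with infinite models. A \emph{type} is a consistent set of formulas, not necessarily complete, and $x$ is a single variable. Sequences are sequences of finite tuples. A \emph{tail} of $\overline{b}=\langle b_{\xi}:\xi<\lambda\rangle$ is a subsequence $\overline{b}_{\geq\xi}$ with $\xi<\lambda$. We write $|T|^{+i}$ for the $i$th cardinal after $|T|$. The following notions are from \cite[Definition 2.1]{KRS}.

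\begin{defn}\label{shred}
\leavevmode
\begin{enumerate}
\item A formula $\theta$ \emph{shreds} over $A$ if there is an $A$-indiscernible sequence of length $(|T|+|A|)^{+}$, called a \emph{witness}, no tail of which is $Ac$-indiscernible for any $c\models\theta$.
\item A type $p\in S(B)$ shreds over $A\subseteq B$ \emph{with a built-in witness} if it implies a formula that shreds over $A$ with a witness contained in $B$.
\item A \emph{shredding chain} of length $\kappa$ in $m$ variables consists of an increasing continuous sequence of models $\langle M_{i}:i\leq\kappa\rangle$ and a type $p\in S^{m}(M_{\kappa})$ such that each $p\upharpoonright M_{i+1}$ shreds over $M_{i}$ with a built-in witness.
\item $\kappa^{m}_{\mathrm{shred}}(T)$ is the least regular cardinal that is not the length of such a chain, or $\infty$ if there is none. Put $\ksh(T)=\sup_{m}\kappa^{m}_{\mathrm{shred}}(T)$. The theory $T$ is \emph{unshreddable} if $\ksh(T)<\infty$.
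\end{enumerate}
\end{defn}

\subsection{Local character}

In this subsection, we assume $\kappa_{0}=\kone(T)<\infty$ and fix a type $q(x)$ over a set $A$. Three devices in the next two proofs also occur in \cite[Lemmas 2.3 and 2.8, Proposition 2.10]{KRS}: moving a witness by an automorphism, the pigeonhole argument, and appending parameters to a sequence.

\begin{lem}\label{formula}
There are $E\subseteq A$ with $|E|<\kappa_{0}$ and a cardinal $\nu=|T|^{+i}$ with $i<\kappa_{0}$ such that, if $\theta$ is a finite conjunction of formulas from $q$, then every $E$-indiscernible sequence of length $\nu^{+}$ has a tail that is indiscernible over some realization of $\theta$.
\end{lem}

\begin{proof}
Suppose not. By induction on $i<\kappa_{0}$, we choose conjunctions $\theta_{i}(x;e_{i})$ from $q$, an increasing continuous sequence of models $M_{i}$ of size $|T|^{+i}$, and tuples $e'_{i}$ from $M_{i+1}$ with $e'_{\leq i}\equiv e_{\leq i}$. Begin with any $M_{0}$ of size $|T|$.

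Given $M_{i}$, the conclusion fails for $E=e_{<i}$ and $\nu=|M_{i}|$. So there are $\theta_{i}(x;e_{i})$ and an $e_{<i}$-indiscernible sequence $\overline{b}$ of length $|M_{i}|^{+}$, no tail of which is indiscernible over a realization of $\theta_{i}(x;e_{i})$. Take $\overline{b}'$ with $e'_{<i}\overline{b}'\equiv e_{<i}\overline{b}$. By Ramsey's theorem and compactness, we may take $\overline{b}'$ to be $M_{i}$-indiscernible. Choose $e'_{i}$ with $e'_{\leq i}\overline{b}'\equiv e_{\leq i}\overline{b}$, and let $M_{i+1}$ be a model of size $|M_{i}|^{+}$ containing $M_{i}e'_{i}\overline{b}'$. Then $\overline{b}'$ witnesses that $\theta_{i}(x;e'_{i})$ shreds over $M_{i}$.

The set $\{\theta_{i}(x;e'_{i}):i<\kappa_{0}\}$ is consistent, because $q$ is. Any completion of it over $\bigcup_{i<\kappa_{0}}M_{i}$ gives a shredding chain of length $\kappa_{0}$ in one variable, a contradiction.
\end{proof}

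\begin{prop}\label{local}
Let $E$ and $\nu$ be as in Lemma \ref{formula}. Suppose $\lambda\geq\nu$, and suppose $r\subseteq q$ and $D\supseteq E$ have size at most $\lambda$. Then every $D$-indiscernible sequence $\overline{b}$ of length $\lambda^{+}$ has a tail that is $Dc$-indiscernible for some $c\models r$.
\end{prop}

\begin{proof}
Suppose not. By compactness, for each $\xi<\lambda^{+}$ there are a finite conjunction $\theta$ from $r$, a finite tuple $d$ from $D$, and a finite nonempty set $w_{\xi}\subseteq[\xi,\lambda^{+})$ such that $\overline{b}\upharpoonright w_{\xi}$ is not $dc$-indiscernible for any $c\models\theta$. There are at most $\lambda$ pairs $(\theta,d)$, so one pair serves for unboundedly many $\xi$. Choose $\nu^{+}$ of the corresponding sets $w_{\xi}$, each lying above the previous ones. Their union $W$ has order type $\nu^{+}$, and $\langle b_{\eta}d:\eta\in W\rangle$ is $E$-indiscernible. Every tail of $W$ contains a chosen $w_{\xi}$, so no tail of this sequence is indiscernible over a realization of $\theta$. This contradicts the choice of $E$ and $\nu$.
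\end{proof}

\section{Respect and exact saturation}

For the rest of the paper, $T$ has the independence property and $\mu>|T|$ is a singular cardinal of cofinality $\kappa\geq\kone(T)$. By induction, $|T|^{+i}<\mu$ for all $i<\kappa$, so the cardinal $\nu$ in Proposition \ref{local} is always less than $\mu$. Fix a strictly increasing sequence of cardinals $\langle\lambda_{j}:j<\kappa\rangle$ with limit $\mu$ and $\lambda_{0}\geq|T|+\kappa$. The phrase \emph{almost all $j$} means all sufficiently large $j<\kappa$.

The independence property gives a formula $\varphi(z;y)$ and an indiscernible sequence $\overline{a}=\langle a_{\xi}:\xi<\mu\rangle$ such that
$$
\pi(z)=\{\varphi(z;a_{2\xi})\wedge\neg\varphi(z;a_{2\xi+1}):\xi<\mu\}
$$
is consistent. This is the type we will omit. The $j$th \emph{block} is $\overline{a}_{j}=\overline{a}\upharpoonright[\lambda_{j},\lambda_{j}^{+})$. We identify a sequence with the set of elements occurring in it when convenient.

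\subsection{Respect}

The next definition is \cite[Definition 3.1]{KRS}, and the lemma after it replaces \cite[Lemmas 3.4 and 3.5]{KRS}.

\begin{defn}
A set $A$ \emph{respects} $\overline{a}_{j}$ if over each finite subset of $A$, some tail of $\overline{a}_{j}$ is indiscernible.
\end{defn}

If in addition $|A|\leq\lambda_{j}$, then a single tail is $A$-indiscernible, since $\lambda_{j}^{+}$ is regular.

\begin{lem}\label{step}
Suppose $A\supseteq\overline{a}$ and, for each $j<\kappa$, the set $A_{j}\subseteq A$ has size at most $\lambda_{j}$ and respects $\overline{a}_{j}$. Suppose each element of $A$ belongs to $A_{j}$ for almost all $j$. Then every type $p(x)$ over $A$ with $|p|<\mu$ has a realization $c$ such that $A_{j}c$ respects $\overline{a}_{j}$ for almost all $j$.
\end{lem}

\begin{proof}
We define an increasing continuous sequence of types $\langle q_{j}:j\leq\kappa\rangle$ over $A$, with $q_{0}=p$. If there is a tail of $\overline{a}_{j}$ for which the formulas expressing ``this tail is $A_{j}x$-indiscernible'' are consistent with $q_{j}$, pick one such tail and add these formulas to form $q_{j+1}$. Otherwise, put $q_{j+1}=q_{j}$. Step $i$ adds at most $\lambda_{i}^{+}$ formulas, so $|q_{j}|\leq|p|+\lambda_{j}$ for $j<\kappa$.

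Now take $E$ and $\nu$ as in Proposition \ref{local} for $q=q_{\kappa}$. Since $|E|<\kappa$ and $\kappa$ is regular, almost all $j$ satisfy both $E\subseteq A_{j}$ and $\nu+|p|\leq\lambda_{j}$. For such $j$, apply the proposition with $\lambda=\lambda_{j}$, $r=q_{j}$, $D=A_{j}$, and $\overline{b}$ an $A_{j}$-indiscernible tail of $\overline{a}_{j}$. It says that a tail was available at step $j$. Hence any $c\models q_{\kappa}$ is as required.
\end{proof}

\subsection{Trees from square}

\begin{defn}
Jensen's principle $\square_{\mu}$ asserts that there are clubs $C_{\alpha}\subseteq\alpha$, for limit $\alpha<\mu^{+}$, such that $C_{\delta}=C_{\alpha}\cap\delta$ whenever $\delta<\alpha$ is a limit point of $C_{\alpha}$, and $|C_{\alpha}|<\mu$ whenever $\cf(\alpha)<\mu$.
\end{defn}

As $\mu$ is singular, every $C_{\alpha}$ has size less than $\mu$. The following lemma is our only use of $\square_{\mu}$. It is a version of the known construction of coherent matrices from a square sequence (compare \cite{FM} and \cite[Theorem 5.6]{LH}), and we prove it by Todorcevic's method of walks \cite{Tod}.

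\begin{lem}\label{trees}
Assume $\square_{\mu}$. There are partial orders $<_{j}$ on $\mu^{+}$, for $j<\kappa$, each contained in the usual order, such that:
\begin{enumerate}
\item For each $\alpha$, the set $\{\beta:\beta<_{j}\alpha\}$ is a $<_{j}$-chain of size at most $\lambda_{j}$.
\item If $\beta<\alpha$, then $\beta<_{j}\alpha$ for almost all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $C_{0}=\emptyset$ and $C_{\alpha+1}=\{\alpha\}$. For $\xi<\alpha$, let $s_{\alpha}(\xi)=\min(C_{\alpha}\setminus\xi)$. Define sets $F_{j}(\alpha)$ with largest element $\alpha$ by recursion:
$$
F_{j}(\alpha)=
\begin{cases}
\{\alpha\}\cup\{\xi<\alpha:\xi\in F_{j}(s_{\alpha}(\xi))\} & \text{if }|C_{\alpha}|\leq\lambda_{j},\\
\{\alpha\} & \text{otherwise.}
\end{cases}
$$
By induction, $|F_{j}(\alpha)|\leq\lambda_{j}$. Declare $\beta<_{j}\alpha$ if $F_{j}(\beta)$ is a proper initial segment of $F_{j}(\alpha)$. This implies $\beta<\alpha$ and $\beta\in F_{j}(\alpha)$. Any two initial segments of $F_{j}(\alpha)$ are comparable, so (1) holds.

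We prove (2) by induction on $\alpha$. Fix $\beta<\alpha$, and consider only those $j$ with $|C_{\alpha}|\leq\lambda_{j}$. If $C_{\alpha}$ has a limit point $\leq\beta$, let $\delta$ be the largest one. Then $C_{\delta}=C_{\alpha}\cap\delta$, so $F_{j}(\alpha)$ agrees with $F_{j}(\delta)$ on $[0,\delta]$. On the rest of $[0,\beta]$ (on all of it, if there is no such $\delta$), the function $s_{\alpha}$ takes finitely many values, and $F_{j}(\alpha)$ agrees with $F_{j}(\gamma)$ wherever the value is $\gamma$. Thus $[0,\beta]$ splits, independently of $j$, into finitely many pieces. Each piece lies in $[0,\gamma]$ for some $\gamma<\alpha$ such that $F_{j}(\alpha)$ agrees with $F_{j}(\gamma)$ on it. By induction, $F_{j}(\gamma)$ and $F_{j}(\beta)$ agree on $[0,\min(\beta,\gamma)]$ for almost all $j$. Therefore $F_{j}(\alpha)\cap[0,\beta]=F_{j}(\beta)$ for almost all $j$.
\end{proof}

\subsection{Exact saturation}

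We can now prove \cite[Theorem 3.9]{KRS}.

\begin{thm}\label{main}
Let $T$ be an unshreddable theory with the independence property, and let $\mu>|T|$ be singular with $\cf(\mu)\geq\ksh(T)$. If $\square_{\mu}$ holds and $2^{\mu}=\mu^{+}$, then $T$ has an exactly $\mu$-saturated model.
\end{thm}

\begin{proof}
We choose elements $c_{\alpha}$ for $\alpha<\mu^{+}$, with the usual bookkeeping. Since $(\mu^{+})^{\mu}=\mu^{+}$, we can list in order type $\mu^{+}$, each cofinally often, all sets of fewer than $\mu$ formulas over $\overline{a}$ in the variables $x$ and $y_{\beta}$, $\beta<\mu^{+}$. At stage $\alpha$, substitute $c_{\beta}$ for $y_{\beta}$ in the $\alpha$th set, for all $\beta<\alpha$. If the result is a type in $x$, call it $p_{\alpha}$; if not, let $p_{\alpha}=\{x=x\}$. Provided $c_{\alpha}\models p_{\alpha}$ for all $\alpha$, the set $M=\overline{a}\cup\{c_{\alpha}:\alpha<\mu^{+}\}$ realizes every $1$-type over each of its subsets of size less than $\mu$. So, by the Tarski--Vaught test, $M$ is a $\mu$-saturated model of $T$.

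Fix orders $<_{j}$ as in Lemma \ref{trees}. At stage $\alpha$, put
$$
A^{\alpha}_{j}=(\overline{a}\upharpoonright\lambda_{j})\cup\{c_{\beta}:\beta<_{j}\alpha\text{ and }i_{\beta}\leq j\},
$$
and choose $c_{\alpha}\models p_{\alpha}$ and $i_{\alpha}<\kappa$ so that
\begin{equation}\tag{$*$}
A^{\alpha}_{j}c_{\alpha}\text{ respects }\overline{a}_{j}\text{ for all }j\geq i_{\alpha}.
\end{equation}
Lemma \ref{step}, applied to $A=\overline{a}\cup\{c_{\beta}:\beta<\alpha\}$, makes this possible once we check its hypotheses. By Lemma \ref{trees}, $|A^{\alpha}_{j}|\leq\lambda_{j}$ and each element of $A$ lies in $A^{\alpha}_{j}$ for almost all $j$. To see that $A^{\alpha}_{j}$ respects $\overline{a}_{j}$, note that any finite $B\subseteq A^{\alpha}_{j}$ is contained in $(\overline{a}\upharpoonright\lambda_{j})\cup\{c_{\beta}:\beta\in u\}$ for a finite $<_{j}$-chain $u$ of ordinals $\beta<\alpha$ with $i_{\beta}\leq j$. If $u$ is empty, then $\overline{a}_{j}$ is $B$-indiscernible. If not, then $B\subseteq A^{\beta}_{j}c_{\beta}$ for $\beta=\max u$, and $(*)$ at stage $\beta$ gives a $B$-indiscernible tail.

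Finally, any finite tuple $c$ from $M$ lies in some $A^{\alpha}_{j}$, so a tail of $\overline{a}_{j}$ is $c$-indiscernible. This tail contains a pair $a_{2\xi},a_{2\xi+1}$, so $c$ does not realize $\pi$. Hence $M$ is not $\mu^{+}$-saturated.
\end{proof}

\section{Exact saturation without square}

When the set $E$ in Proposition \ref{local} is finite, we can treat the finite subsets of the model one at a time, and the trees become unnecessary. The next theorem covers every instance of Theorem \ref{main} with $\cf(\mu)=\aleph_{0}$. By \cite[Proposition 2.15]{KRS}, it also applies to all unstable supersimple theories.

\begin{thm}\label{nosquare}
Let $T$ have the independence property, with $\ksh(T)=\aleph_{0}$. Then $T$ has an exactly $\mu$-saturated model for every singular $\mu>|T|$ with $2^{\mu}=\mu^{+}$.
\end{thm}

\begin{proof}
Call a subset of $\mu$ \emph{paired} if it is a union of pairs $\{2\xi,2\xi+1\}$. Call a set $A\supseteq\overline{a}$ \emph{good} if, for every finite $d\subseteq A$ and every infinite cardinal $\lambda<\mu$, there is a paired set $X$ of order type $\lambda$ such that $\overline{a}\upharpoonright X$ is $d$-indiscernible. The set $\overline{a}$ is good, the union of a chain of good sets is good, and no tuple from a good set realizes $\pi$. By the bookkeeping used for Theorem \ref{main}, it is therefore enough to show the following: if $A$ is good, $|A|=\mu$, and $p(x)$ is a type over $A$ with $|p|<\mu$, then $Ac$ is good for some $c\models p$.

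List the finite subsets of $A$ as $\langle d_{\zeta}:\zeta<\mu\rangle$, each cofinally often. Define an increasing continuous sequence of types $\langle q_{\zeta}:\zeta\leq\mu\rangle$ with $q_{0}=p$. At step $\zeta$, if it can be done consistently, add the formulas expressing ``$\overline{a}\upharpoonright X$ is $d_{\zeta}x$-indiscernible'' for one paired set $X$ of order type $|\zeta|+\aleph_{0}$. Otherwise add nothing. Then $|q_{\zeta}|\leq|p|+|T|+|\zeta|$.

Take $E$ and $\nu$ as in Proposition \ref{local} for $q=q_{\mu}$. The set $E$ is finite. Suppose $d_{\zeta}\supseteq E$, and put $\lambda=\nu+|p|+|\zeta|$, so that $|q_{\zeta}|\leq\lambda$ and $\lambda^{+}<\mu$. As $A$ is good, $\overline{a}\upharpoonright Y$ is $d_{\zeta}$-indiscernible for some paired $Y$ of order type $\lambda^{+}$. By the proposition, a tail of $\overline{a}\upharpoonright Y$ is $d_{\zeta}c$-indiscernible for some $c\models q_{\zeta}$. Every tail of $Y$ contains a paired set of order type $|\zeta|+\aleph_{0}$, so a set $X$ was available at step $\zeta$. For each finite $d\subseteq A$, we have $d_{\zeta}=d\cup E$ for cofinally many $\zeta$. Hence $Ac$ is good for every $c\models q_{\mu}$.
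\end{proof}

If $E$ is infinite, goodness need not provide a subsequence that is indiscernible over all of $E$, so this argument leaves the following open.

\begin{quest}
Can $\square_{\mu}$ be omitted from Theorem \ref{main} when $\ksh(T)$ is uncountable?
\end{quest}

\begin{thebibliography}{9}

\bibitem{FM}
Matthew Foreman and Menachem Magidor.
\newblock A very weak square principle.
\newblock {\em J. Symbolic Logic}, 62(1):175--196, 1997.

\bibitem{KRS}
Itay Kaplan, Nicholas Ramsey, and Saharon Shelah.
\newblock Criteria for exact saturation and singular compactness.
\newblock {\em Ann. Pure Appl. Logic}, 172(9):102992, 2021.
\newblock Numbering follows arXiv:2003.00597.

\bibitem{KRSpc}
Itay Kaplan, Nicholas Ramsey, and Saharon Shelah.
\newblock Exact saturation in pseudo-elementary classes for simple and stable theories.
\newblock arXiv:2009.08365.

\bibitem{KSS}
Itay Kaplan, Saharon Shelah, and Pierre Simon.
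\newblock Exact saturation in simple and {NIP} theories.
\newblock {\em J. Math. Log.}, 17(1):1750001, 2017.

\bibitem{LH}
Chris Lambie-Hanson.
\newblock Covering properties and square principles.
\newblock arXiv:1510.05386.

\bibitem{Tod}
Stevo Todorcevic.
\newblock {\em Walks on ordinals and their characteristics}.
\newblock Progress in Mathematics 263. Birkh\"auser, 2007.

\end{thebibliography}

\end{document}
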